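\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}
 {\renewcommand{\qedsymbol}{$\lozenge$}\begin{proof}[Proof of claim]}{\end{proof}}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\pw}{pw}
\newcommand{\MP}{\textup{\textsc{Minor Packing}}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}

\title{A kernelization dichotomy for packing minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodlaender, Thomass\'e, and Yeo (2011) proved that the problem of finding $k$ vertex-disjoint cycles in a graph has no kernel of size polynomial in $k$, unless $\collapse$. This is the case $H=K_3$ of the problem of finding $k$ vertex-disjoint subgraphs that each contain a fixed graph $H$ as a minor. We settle the question for every $H$: under the same assumption, there is a polynomial kernel if and only if $H$ is a forest.

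The kernel comes from a more general statement. For fixed $t$, given a graph $G$ and an integer $h$, one can compute in polynomial time a minor of $G$ on $h^{O(1)}$ vertices that retains every forest minor of $G$ having at most $h$ components, each with at most $t$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Robertson and Seymour~\cite{RS86} ties together, for every planar graph $H$, the maximum number of vertex-disjoint models of $H$ in a graph and the minimum number of vertices meeting all such models. With respect to preprocessing, however, these two quantities behave differently. Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS12} showed that the problem of meeting all models of $H$ with $k$ vertices has a polynomial kernel for every planar $H$. Here, a \emph{polynomial kernel} is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of size $k^{O(1)}$.

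The dual problem, $H$-\MP, asks whether a given graph $G$ contains $k$ vertex-disjoint models of $H$, with $k$ as the parameter. Bodlaender, Thomass\'e, and Yeo~\cite{BTY11} proved that already for $H=K_3$ it has no polynomial kernel, unless $\collapse$.

Positive results are known in two situations. First, for connected planar $H$ there are linear kernels when $G$ has bounded genus~\cite{meta} or excludes a fixed minor~\cite{GPST}. Second, if every component of $H$ is a path or a subdivided claw, then containing $H$ as a minor is the same as containing it as a subgraph, and the kernels for packing subgraphs apply; see~\cite{DM12,JM15,KK26}. These results leave open which graphs $H$ admit a polynomial kernel when $G$ is unrestricted. We answer this question.

\begin{theorem}[Main result]\label{thm:main}
Let $H$ be a graph. If $H$ is a forest, then $H$-\MP\ has a polynomial kernel. If $H$ has a cycle, then it has no polynomial kernel, unless $\collapse$.
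\end{theorem}

The dividing line is the same as for linear Erd\H{o}s--P\'osa bounds, which hold exactly for forests by a theorem of Fiorini, Joret, and Wood~\cite{FJW13}. The degree of our polynomial depends on $H$, and this cannot be avoided (see Section~\ref{sec:open}).

The lower bound extends the reduction of~\cite{BTY11}. Most of the work goes into the kernel, which we obtain in a stronger form. An \emph{$(h,t)$-forest} is a forest with at most $h$ components, each having at most $t$ vertices.

\begin{theorem}\label{thm:forests}
For every $t\geq1$ there are a constant $d$ and a polynomial-time algorithm that, given a graph $G$ and an integer $h\geq1$, returns a minor $G'$ of $G$ with $O(h^d)$ vertices such that every $(h,t)$-forest that is a minor of $G$ is a minor of $G'$.
\end{theorem}

The proof begins as in~\cite{FJW13}: by hitting the models of one large tree, we find a small set $X$ such that $G-X$ has bounded pathwidth. At this point the usual tools do not suffice. Sunflower arguments need models of bounded size, whereas a model may have to contain long paths. Protrusion replacement needs a large part of $G$ with a small boundary, whereas $X$ may have neighbors throughout $G-X$. Indeed, the hard instances for $K_3$ have exactly this shape.

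What distinguishes forests is that their models can be certified by local conditions using boundedly many labels. Parts of different models can therefore be cut out and recombined. This lets us push a solution towards one end of a path decomposition, and identify a part of the graph that the solution merely passes through. The recombination step moves closed walks in a finite automaton, an idea familiar from Parikh's theorem~\cite{Parikh}.

Our results extend to two more general problems. For a finite set $\mathcal F$ of graphs, $\mathcal F$-\MP\ asks for $k$ vertex-disjoint subgraphs, each having some member of $\mathcal F$ as a minor. For a class $\mathcal H$ of graphs, \MP\ \emph{with patterns from $\mathcal H$} takes $H\in\mathcal H$ as part of the input and has parameter $k\cdot|V(H)|$. Part (c) below is the counterpart for minors of the dichotomy of Jansen and Marx~\cite{JM15} for subgraphs.

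\begin{theorem}\label{thm:families}
Let $\mathcal F$ be a finite nonempty set of graphs, and let $\mathcal H$ be a class of graphs closed under induced subgraphs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all members of $\mathcal F$ are forests, then $\mathcal F$-\MP\ has a polynomial kernel.
\item If all members of $\mathcal F$ are connected and none is a tree, then it has no polynomial kernel, unless $\collapse$.
\item If $\mathcal H$ consists of forests with components of bounded size, then \MP\ with patterns from $\mathcal H$ has a polynomial kernel. Otherwise it has none, unless $\collapse$.
\end{enumerate}
\end{theorem}

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} develops the tools for cutting and recombining models. Theorem~\ref{thm:forests} is proved in Section~\ref{sec:kernel} and the lower bound in Section~\ref{sec:lower}; together they give Theorem~\ref{thm:main}. Section~\ref{sec:families} contains the proof of Theorem~\ref{thm:families}, and Section~\ref{sec:open} discusses what remains open.

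\section{Preliminaries}\label{sec:prelim}

We work with finite simple graphs and write $[n]=\{1,\dots,n\}$. A \emph{model} of $H$ in $G$ assigns to the vertices of $H$ pairwise disjoint nonempty connected vertex sets of $G$, the \emph{branch sets}, so that adjacent vertices receive sets joined by an edge. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that every edge lies within $A$ or within $B$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $|A\cap B|$.

A \emph{path decomposition} is a sequence of vertex sets, the \emph{bags}, such that every edge lies within a bag and every vertex lies in a nonempty interval of bags. Its width is the maximum size of a bag minus one, and the pathwidth $\pw(G)$ is the minimum width. For fixed $w$, a path decomposition of width at most $w$ can be found in linear time if one exists~\cite{Bod96}. We use the following known results.

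\begin{theorem}\label{thm:known}
Let $T$ be a fixed tree on $s\geq2$ vertices, and let $\tau(G)$ be the minimum size of a set $X$ such that $G-X$ has no $T$-minor.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ has no $T$-minor, then $\pw(G)\leq s-2$ \textup{\cite{BRST91}}.
\item If $G$ has no $h$ vertex-disjoint models of $T$, then $\tau(G)\leq s(h-1)$ \textup{\cite{DJMM25}}.
\item A set $X$ such that $G-X$ has no $T$-minor and $|X|=O(\tau(G)\log^{3/2}(\tau(G)+2))$ can be found in polynomial time \textup{\cite{FLMPS16}}.
\end{enumerate}
\end{theorem}

\subsection{Linked decompositions}

A \emph{linked decomposition} of $G$ of \emph{length} $m$ and \emph{order} $\kappa$ is a path decomposition $(V_0,\dots,V_{m+1})$, of any width, such that
\begin{itemize}
\item the sets $S_i=V_i\cap V_{i+1}$, for $0\leq i\leq m$, are pairwise disjoint and have size $\kappa$, and
\item for each $i\in[m]$, we have $|V_i|>\kappa$, and $G[V_i]$ contains $\kappa$ disjoint paths from $S_{i-1}$ to $S_i$.
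\end{itemize}
We fix such paths and call them the \emph{lanes} of $V_i$. We number lanes and vertices so that lane $j$ joins the $j$th vertex of $S_{i-1}$ to the $j$th vertex of $S_i$. An edge of a lane lies within no other bag. The next lemma is a standard application of Menger's theorem, which we include because we need a polynomial bound.

\begin{lemma}\label{lem:linked}
Fix $w$. Given $m\geq1$ and a graph $G$ with $\pw(G)\leq w$ and at least $(m+1)^{(w+1)2^w}$ vertices, one can find in polynomial time a set $Z$ of at most $w$ vertices and a linked decomposition of $G-Z$ of length $m$ and order at most $w$.
\end{lemma}

\begin{proof}
A \emph{chain} is a sequence of separations $(A_i,B_i)$ with $A_i\subsetneq A_{i+1}$ and $B_i\supseteq B_{i+1}$. It is \emph{linked} if its members all have the same order $\kappa$ and $\kappa$ disjoint paths join the first separator to the last.

Sort the vertices by their first bag in a path decomposition of width at most $w$. Let $A_i$ consist of the first $i$ vertices, and let $B_i$ consist of the other vertices and their neighbors. This gives a chain of $|V(G)|$ separations of order at most $w$.

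Let $\ell=(m+1)^{2^w}$. We show by induction on $r$ how to turn a chain of $\ell^{r+1}$ separations of order at most $r$ into a linked chain of $\ell$ separations of order at most $r$. For $r=0$ there is nothing to do. For $r\geq1$, divide the chain into $\ell^r$ groups of $\ell$ consecutive members.

For a group with first member $(A,B)$ and last member $(A',B')$, apply Menger's theorem to their separators in $G[B\cap A']$. If there are $r$ disjoint paths, then the group is linked. Otherwise $G[B\cap A']$ has a separation $(C,C')$ of order less than $r$ with $A\cap B\subseteq C$ and $A'\cap B'\subseteq C'$. Then $(A\cup C,C'\cup B')$ is a separation of $G$ of the same order, lying between $(A,B)$ and $(A',B')$. If this happens in every group, we apply induction to the resulting chain.

Each path of the linked chain meets each separator exactly once. Any sequence of length $n$ has at least $\sqrt n$ equal entries or at least $\sqrt n$ distinct entries. Applying this once for each path, we obtain a subchain $(A_0,B_0),\dots,(A_m,B_m)$ whose separators are met by each path either in one common vertex or in pairwise distinct vertices. Let $Z$ be the set of these common vertices. The bags
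\[
V_0=A_0\setminus Z,\qquad V_i=(B_{i-1}\cap A_i)\setminus Z\quad(i\in[m]),\qquad V_{m+1}=B_m\setminus Z
\]
are as required. The paths avoiding $Z$ provide the lanes, and $V_i\setminus S_{i-1}$ contains the nonempty set $A_i\setminus A_{i-1}$.
\end{proof}

\subsection{Diagrams}

Fix $t\geq1$. Let $U$ be a rooted forest consisting of one rooted copy of each tree with at most $t$ vertices. A \emph{bundle} is a possibly empty set of children of one vertex of $U$.

Let $\Gamma$ be a graph with a distinguished matching. The edges of this matching are \emph{virtual} and the others are \emph{real}. A \emph{diagram} in $\Gamma$ consists of a set of \emph{used} edges, including all virtual edges, and a set of vertices called \emph{nodes}. Each used edge has an orientation and a bundle, and this bundle is nonempty if the edge is real. Each node has a \emph{role} in $V(U)$. Every vertex $v$ must satisfy the following conditions.
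\begin{enumerate}[label=(D\arabic*)]
\item At most one edge enters $v$.
\item Suppose that $v$ is a node with role $u$. If $u$ is a root, then no edge enters $v$. Otherwise, a real edge with bundle $\{u\}$ enters $v$.
\item The bundles of the edges leaving $v$ are pairwise disjoint, and their union is the set \emph{held} by $v$. A node holds the children of its role. Any other vertex holds the bundle of its entering edge, or $\emptyset$ if there is none.
\end{enumerate}
A \emph{root node} is a node whose role is a root. The diagram \emph{represents} the forest having, for each root node, one copy of the corresponding component of $U$. Its \emph{support} is the subgraph formed by the nodes and the edges with nonempty bundles, together with their ends.

\begin{lemma}\label{lem:diagram}
Let $G$ be obtained from $\Gamma$ by contracting the virtual edges.
\begin{enumerate}[label=\textup{(\alph*)}]
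\item In a diagram, every component of the support that contains a root node is a tree with at most $t$ nodes, and all its leaves are nodes.
\item A forest whose components have at most $t$ vertices is a minor of $G$ if and only if some diagram in $\Gamma$ represents it.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a component of the support containing a node whose role is the root of a component $T$ of $U$. By (D1) and (D2), it is a tree oriented away from this node. By (D3), each element $u$ held by a node is passed along a unique directed path until it reaches another node, which has role $u$ by (D2). Conversely, every non-root node in the component is reached in this way from the nearest node above it. Hence its nodes correspond bijectively to $V(T)$. A vertex of the component with no leaving edge in the support holds $\emptyset$, and so is a node. This proves (a).

Assign to each node the vertices reachable from it by directed paths containing no other node. These sets are connected, and they are pairwise disjoint by (D1). By the previous paragraph, they include a model of the represented forest. No virtual edge has exactly one end in such a set, because the head of a virtual edge is not a node. The model therefore survives the contraction.

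Conversely, lift a model of the forest from $G$ to $\Gamma$. For each component $T$ of the forest, choose spanning trees of the branch sets that include all virtual edges inside them, and add one edge for each edge of $T$. Orient the resulting tree away from a vertex in the branch set of the root. The first vertex of the branch set of $u$ becomes a node with role $u$. An edge with its tail in this branch set receives the set of children of $u$ whose nodes are reachable through that edge. Real edges receiving $\emptyset$ are left unused. Virtual edges outside the model receive $\emptyset$ and any orientation. The result is a diagram representing the forest.
\end{proof}

\subsection{Transitions}\label{sec:transitions}

Let $G$ be a graph, let $X\subseteq V(G)$, and let $(V_0,\dots,V_{m+1})$ be a linked decomposition of $G-X$ of order $\kappa\leq w$. We build $\Gamma$ from $G[X]$ and disjoint copies of the bags, arranged from left to right. Each edge of $G$ outside $G[X]$ is placed in one bag containing its ends outside $X$. For each $i$, the two copies of every vertex of $S_i$ are joined by a virtual edge; these $\kappa$ edges form \emph{boundary $i$}. Contracting the virtual edges gives back $G$. From now on, \emph{bag $i$} is the subgraph of $\Gamma$ induced by the copy of $V_i$, and $S_{i-1},S_i$ also denote their copies in this bag.

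A \emph{state} is a $\kappa$-tuple of entries, each consisting of a direction (left or right) and a bundle. A diagram has a state on every boundary. If there are $\beta$ bundles, then the number of states is at most
\[
q=(2\beta)^w.
\]

Let $i\in[m]$. A \emph{piece} in bag $i$ from state $p$ to state $p'$ is a choice of nodes in the bag and of used real edges with an end in the bag, along with roles, orientations, and nonempty bundles. We require (D1)--(D3) at every vertex of the bag, with $p$ on boundary $i-1$ and $p'$ on boundary $i$.

An \emph{event} is a node outside $X$ or a used edge with exactly one end in $X$. It is located at its vertex outside $X$. The \emph{type} of a node is its role, and the type of an edge consists of its end in $X$, its orientation, and its bundle. The \emph{content} of a piece is the multiset of the types of its events. If bag $i$ has a piece from $p$ to $p'$ with content $\lambda$, then it \emph{offers} the \emph{transition} $(p,\lambda,p')$. This transition is \emph{event-free} if $\lambda=\emptyset$, and \emph{small} if $|\lambda|\leq b$, where
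\[
b=2t(2w+1)q.
\]

Every bag $i\in[m]$ offers every \emph{idle} transition $(p,\emptyset,p)$: each entry with a nonempty bundle is copied onto all edges of its lane. Since the two ends of a lane are distinct, the same piece gives $(p,\emptyset,p')$ whenever $p$ and $p'$ differ only in the directions of entries with empty bundles.

A \emph{walk} is a sequence of transitions, each starting in the state where the previous one ends. Its content is the sum of their contents. A diagram determines a walk of length $m$, with one transition for each bag $i\in[m]$. The conditions at vertices of $X$ and the number of nodes of each role depend on the pieces only through their total content. This gives the following replacement rule.
\begin{enumerate}[label=(R)]
\item Suppose that a walk of length $m$ has the same first state, last state, and content as the walk of a diagram, and that its $i$th transition is offered by bag $i$ for all $i$. Then it is the walk of a diagram that represents the same forest and is unchanged in bags $0$ and $m+1$.
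\end{enumerate}

The next lemma says that a change of lanes can be undone. Its proof views rerouting as moving tokens between the paths of a linkage, a viewpoint used for instance in~\cite{FKMPW}.

\begin{lemma}\label{lem:reverse}
Let $i\in[m]$, let $R_1,\dots,R_\ell$ be disjoint paths from $S_{i-1}$ to $S_i$ in bag $i$, and let $\theta_1,\dots,\theta_\ell$ be entries. Let $p^-$ and $p^+$ be states having $\theta_a$ at the position of the first and of the last vertex of $R_a$, respectively, and empty bundles elsewhere. Then there is a walk from $p^+$ to $p^-$ consisting of fewer than $q$ event-free transitions offered by bag $i$.
\end{lemma}

\begin{proof}
Directions of entries with empty bundles can be changed by an event-free transition. We thus ignore them, and assume that every $\theta_a$ has a nonempty bundle. Regard the $\theta_a$ as tokens on lanes. Any disjoint paths from the occupied vertices of $S_{i-1}$ to $S_i$ give an event-free transition that carries the tokens along them. Indeed, we copy each entry onto its path and direct all other virtual edges out of the bag.

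Call two lanes adjacent if the bag contains a path between them with no internal vertex on a lane. One transition can then move a token to an adjacent free lane while all other tokens stay in place.

Let $I$ and $I'$ be the sets of lanes on which the paths $R_a$ start and end, and let $\sigma\colon I\to I'$ be the bijection given by these paths. Each component of the graph of lanes contains equally many members of $I$ and $I'$. So some sequence of moves takes the occupied set from $I'$ to $I$: repeatedly choose a path from an occupied lane outside $I$ to a free lane in $I$, and shift the tokens along it. Let $\rho\colon I'\to I$ be the resulting bijection.

If the permutation $\rho\sigma$ of $I$ has order $n$, then $(\rho\sigma)^{n-1}\rho=\sigma^{-1}$. This gives a walk from $p^+$ to $p^-$. After deleting closed subwalks, it has fewer than $q$ transitions.
\end{proof}

A single piece may contain many events. The following lemma detaches a bounded, positive number of them. The \emph{support} of a piece is the subgraph of its bag formed by the used edges of the bag, the nodes, and the vertices incident in $\Gamma$ with an edge carrying a nonempty bundle.

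\begin{lemma}\label{lem:split}
Suppose that bag $i$ has a piece from $p$ to $p'$ with content $\lambda\neq\emptyset$, and that each component of its support has at most $2t$ events. Then there is a walk from $p$ to some state $r$, with content $\mu$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the walk consists of at most $q$ small transitions offered by bag $i$, and
\item $\emptyset\neq\mu\subseteq\lambda$, and bag $i$ offers $(r,\lambda-\mu,p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\lambda|\leq b$, take the single transition $(p,\lambda,p')$ and $r=p'$. Now suppose $|\lambda|>b$. Let $D$ be the support of the piece, and put $Y=V(D)\cap S_{i-1}$ and $Y'=V(D)\cap S_i$. At most $2w$ components of $D$ meet $Y\cup Y'$, and $b\geq4tw$. Hence some component $C$ has an event and avoids $Y\cup Y'$.

By Menger's theorem, $D$ has disjoint paths $R_1,\dots,R_\ell$ from $Y$ to $Y'$ and vertices $v_a\in V(R_a)$ such that $\{v_1,\dots,v_\ell\}$ meets every path from $Y$ to $Y'$. Call a component of $D-\{v_1,\dots,v_\ell\}$ \emph{left} if it meets $Y$ or equals $C$, and \emph{right} otherwise. No left component meets $Y'$. The vertices of $R_a$ before $v_a$ lie in a left component, and those after $v_a$ lie in a right component.

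Divide the used edges at $v_a$ into two groups. The \emph{right group} consists of the edges to right components and the edge on boundary $i$, if there is one. The other edges form the \emph{left group}. The group containing the edge entering $v_a$ is \emph{upstream}; if no edge enters $v_a$, the left group is upstream. Let $\theta_a$ point from the upstream side to the other side, with bundle equal to the union of the bundles in the other group.

Replacing either group by a single edge labelled $\theta_a$ preserves (D1)--(D3) at $v_a$, provided that $v_a$ keeps its status as a node only when the upstream group is kept. If the bundle of $\theta_a$ is empty, the new edge may also be omitted.

We now build two pieces. The first keeps the left components, with their nodes and incident edges, and the left groups. It replaces the right group at $v_a$ by the part of $R_a$ from $v_a$ onwards and the virtual edge at its end, all labelled $\theta_a$. Real edges that would get an empty bundle are left unused. The remaining edges of boundary $i$ get empty bundles and point out of the bag. This is a piece from $p$ to a state $p^+$ as in Lemma~\ref{lem:reverse}. Its content $\mu$ is nonempty because of $C$. All its events lie in $C$ or in components of $D$ meeting $Y$, so $|\mu|\leq2t(w+1)\leq b$.

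Symmetrically, the second piece keeps the right components and right groups, and replaces the left groups by the initial parts of the paths $R_a$. It goes from a state $p^-$ as in Lemma~\ref{lem:reverse} to $p'$, and its content is $\lambda-\mu$. Set $r=p^-$, and follow the transition $(p,\mu,p^+)$ by the walk from Lemma~\ref{lem:reverse}.
\end{proof}

\section{Proof of the kernel for forests}\label{sec:kernel}

Given a linked decomposition $(V_0,\dots,V_{m+1})$ of $G-X$ and $z\in[m]$, let $G_z$ be obtained from $G$ by contracting each lane of $V_z$ and deleting the vertices of $V_z$ that lie on no lane. Since $|V_z|>\kappa$, this minor of $G$ has fewer vertices than $G$. The kernel has one reduction rule, given by the following theorem.

\begin{theorem}\label{thm:technical}
For all $t,w$ there are a nondecreasing polynomial $f$ and a polynomial-time algorithm with the following property. Its input is a graph $G$, an integer $h\geq1$, a set $X$ with $\pw(G-X)\leq w$, and a linked decomposition of $G-X$ of order at most $w$ and length $m\geq f(h+|X|)$. Its output is an index $z\in[m]$ such that every $(h,t)$-forest that is a minor of $G$ is a minor of $G_z$.
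\end{theorem}

We first derive the kernel from this statement.

\begin{proof}[Proof of Theorem~\ref{thm:forests} assuming Theorem~\ref{thm:technical}]
We may assume $h\leq|V(G)|$. Let $T$ be a tree on $w\geq2$ vertices that contains every tree with at most $t$ vertices. Compute $X$ for this tree using Theorem~\ref{thm:known}(c). By part (b) of that theorem, there is a constant $\gamma$ such that $G$ has $h$ disjoint models of $T$ whenever $|X|>\gamma h^2$. In that case we return the disjoint union of $h$ copies of $T$, which contains every $(h,t)$-forest.

Otherwise $|X|\leq\gamma h^2$, and $\pw(G-X)\leq w$ by part (a). Put $m=f(h+|X|+w)$. While $G-X$ has at least $(m+1)^{(w+1)2^w}$ vertices, apply Lemma~\ref{lem:linked} to $G-X$, apply Theorem~\ref{thm:technical} with $X\cup Z$, and replace $G$ by $G_z$. The set $X$ itself stays the same. Since $G_z-X$ is a minor of $G-X$, its pathwidth is still at most $w$. Each round removes a vertex and preserves the $(h,t)$-forest minors. The final graph has $h^{O(1)}$ vertices.
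\end{proof}

The disjoint union of $k$ copies of a $t$-vertex forest is a $(kt,t)$-forest. Thus the first half of Theorem~\ref{thm:main} follows, and it remains to justify the reduction rule.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
We use the notation of Section~\ref{sec:transitions} and identify bags with their indices. Define the constants
\[
L=(b+q+1)q,\qquad g=(2t+2)(2q2^q+1),\qquad c=qg^{w+1}.
\]
Let $\Lambda$ be the set of small transitions, and put
\[
K=t(h+|X|),\qquad N=2(K+1)q,\qquad M=LN(|\Lambda|+1)^L.
\]
There are at most $|V(U)|+2\beta|X|$ types of events, so $|\Lambda|$ is polynomial in $|X|$. We may therefore choose $f$ so that $m\geq(2M+1)^c$.

The small transitions offered by each bag can be computed in polynomial time. Indeed, a small transition mentions at most $b$ vertices of $X$, and the bag together with these vertices has pathwidth at most $w+b$. The existence of a suitable piece is expressed by a monadic second-order formula of bounded size, with these vertices and the boundary vertices as parameters. Such formulas can be evaluated in linear time on graphs of bounded pathwidth, by Courcelle's theorem~\cite{Cou90}.

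A sequence of transitions \emph{embeds} in an interval of bags if its terms are offered, in order, by a strictly increasing sequence of bags in that interval. We write $\pi^N$ for the sequence $\pi$ repeated $N$ times.

\begin{claim}\label{cl:mark}
One can find in polynomial time consecutive nonempty intervals $J_1,\dots,J_c$ of $[m]$, immediately followed by a bag $z\in[m]$, with the following property. If $\pi$ is a sequence of at most $L$ small transitions, each offered by some bag in $J_{a+1}\cup\dots\cup J_c\cup\{z\}$, then $\pi^N$ embeds in $J_a$.
\end{claim}

\begin{proofclaim}
We construct intervals $[m]=E_0\supseteq E_1\supseteq\dots\supseteq E_c$ with $|E_a|\geq(2M+1)^{c-a}$. Given $E_{a-1}$, do the following for every sequence $\pi$ of at most $L$ small transitions. Scan $E_{a-1}$ from left to right, greedily match as long a prefix of $\pi^N$ as possible, and mark the matched bags.

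At most $M$ bags are marked in total. A longest unmarked subinterval $E_a$ therefore has length at least $(|E_{a-1}|-M)/(M+1)\geq(2M+1)^{c-a}$. Let $J_a$ be the part of $E_{a-1}$ before $E_a$, and let $z$ be the first bag of $E_c$.

If $\pi$ is as in the claim, then each of its terms is offered in $E_a$. The scan for $\pi$ must have finished within $J_a$, since otherwise it would have marked a bag of $E_a$. Taking an idle transition for $\pi$ shows that $J_a$ is nonempty.
\end{proofclaim}

The algorithm returns $z$. To prove correctness, let $F$ be an $(h,t)$-forest that is a minor of $G$. In a diagram, call a bag $i\in[m]$ \emph{active} if its transition is not idle. By Lemma~\ref{lem:diagram}, some diagram represents $F$. Choose one that lexicographically minimizes $(\Phi_1,\Phi_2,\Phi_3)$, where
\begin{itemize}
\item $\Phi_1$ is the total weight of the events, an event in bag $i\in\{0,\dots,m+1\}$ having weight $i+1$,
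\item $\Phi_2$ is the number of active bags, and
\item $\Phi_3$ is the sum of the indices of the active bags.
\end{itemize}

Suppose first that $z$ is not active. Boundaries $z-1$ and $z$ then have the same state, so we can delete bag $z$ from $\Gamma$ and merge these boundaries. The resulting diagram still represents $F$. Contracting its virtual edges gives a subgraph of $G_z$, and so $F$ is a minor of $G_z$. For the rest of the proof we assume that $z$ is active, and seek a contradiction.

An \emph{object} is a component of the graph obtained from the support by deleting $X$. To \emph{erase} an object, or a component of the support, we turn its nodes into ordinary vertices, make its incident real edges unused, and give its virtual edges empty bundles. Erasing objects can violate (D1)--(D3) only at vertices of $X$, so pieces remain pieces.

Every component of the support with an event contains a root node, since otherwise erasing it would decrease $\Phi_1$. By Lemma~\ref{lem:diagram}(a), it is a tree with at most $t$ nodes and at most $t$ leaves. At most $t$ of its edges have exactly one end in any given subtree. Consequently, every object has at most $2t$ events, and there are at most $th+t|X|=K$ events in total.

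\begin{claim}\label{cl:active}
An interval of $[m]$ without events has fewer than $q$ active bags. In total, there are fewer than $(K+1)q$ active bags.
\end{claim}

\begin{proofclaim}
If an interval without events had $q$ active bags, then two of its boundaries with an active bag between them would have the same state. By (R), we could make all bags between them idle. This keeps $\Phi_1$ and decreases $\Phi_2$. The total number of active bags is thus at most $K+(K+1)(q-1)$.
\end{proofclaim}

\begin{claim}\label{cl:push}
Every interval $J_a$ contains an active bag.
\end{claim}

\begin{proofclaim}
Suppose that $J_a$ has none. Let $y\leq z$ be the first active bag after $J_a$, and let $(p,\lambda,p')$ be its transition. The state is $p$ from the beginning of $J_a$ up to boundary $y-1$.

If $\lambda=\emptyset$, then some bag of $J_a$ offers this transition, by Claim~\ref{cl:mark}. Use it there, and make the subsequent bags up to $y$ idle in state $p'$. By (R), this gives a diagram for $F$ with the same $\Phi_1$ and $\Phi_2$ and smaller $\Phi_3$.

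If $\lambda\neq\emptyset$, apply Lemma~\ref{lem:split} to bag $y$. Its hypothesis holds because each component of the support of the piece lies in an object. The resulting walk has at most $q\leq L$ small transitions, so it embeds in $J_a$. Use it there, fill the other bags before $y$ from $J_a$ onwards with idle transitions, and use $(r,\lambda-\mu,p')$ in bag $y$. By (R), we obtain a diagram for $F$. Since $\mu\neq\emptyset$, it has smaller $\Phi_1$.
\end{proofclaim}

By the last two claims, the union of any $q$ consecutive intervals $J_a$ contains an event. We next find a region in which all objects that have events are short. An object \emph{crosses} an interval $[i,i']$ if it has edges on boundaries $i-1$ and $i'$ but no event in the bags $i,\dots,i'$. At most $w$ objects cross any interval.

\begin{claim}\label{cl:short}
There are consecutive intervals $I_1,\dots,I_g$, each a union of at least $q$ of the intervals $J_a$, and a set $\mathcal O$ of objects such that
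\begin{enumerate}[label=\textup{(\alph*)}]
\item every object in $\mathcal O$ crosses every $I_a$, and
\item no other object meets both $I_a$ and $I_{a'}$ when $|a-a'|\geq2t+2$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Choose the largest $j\in\{0,\dots,w\}$ such that some union $I$ of $qg^{w+1-j}$ consecutive intervals $J_a$ is crossed by a set $\mathcal O$ of $j$ objects. The value $j=0$ is admissible. Divide $I$ into $I_1,\dots,I_g$, each a union of $qg^{w-j}$ of these intervals. Since objects are connected, (a) holds.

By the maximality of $j$, no other object crosses any $I_a$. So another object meeting $I_a$ and $I_{a'}$ has an event in each interval strictly between them. It has at most $2t$ events, which gives (b).
\end{proofclaim}

Let $Q_a$ be the set of states on the boundaries of the bags of $I_a$. Let $o_a$ be the state on the last boundary of $I_a$ after erasing all objects outside $\mathcal O$. The pair $(Q_a,o_a)$ takes at most $q2^q$ values, while $[g]$ contains $2q2^q+1$ multiples of $2t+2$. Hence three such multiples $a<a'<a''$ have the same pair.

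For each state in $Q_{a'}$, choose a boundary of a bag of $I_{a'}$ having that state. Let $\mathcal Z$ consist of the objects outside $\mathcal O$ with an edge on a chosen boundary, together with one object having an event in $I_{a'}$. Let $\lambda$ be the multiset of the types of all events of objects in $\mathcal Z$. Then
\[
1\leq|\lambda|\leq2t(wq+1)\leq b.
\]
Every object in $\mathcal Z$ meets $I_{a'}$ and is outside $\mathcal O$. By Claim~\ref{cl:short}(b), it lies strictly between $I_a$ and $I_{a''}$.

\begin{claim}\label{cl:loop}
There is a closed walk $\pi$ with content $\lambda$ that visits every state in $Q_a$, such that $\pi^N$ embeds in $I_a$.
\end{claim}

\begin{proofclaim}
Erase all objects outside $\mathcal O\cup\mathcal Z$, and consider the resulting walk from the last boundary of $I_a$ to the last boundary of $I_{a''}$. It is closed because $o_a=o_{a''}$. Its content is $\lambda$, because the objects of $\mathcal O$ have no events there. The states on the chosen boundaries are unchanged, so it visits every state in $Q_{a'}=Q_a$.

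Keep its at most $b$ transitions with events, and one visit to each state in $Q_a$. These cut the rest of the walk into at most $b+q+1$ event-free subwalks. Shorten each of them to fewer than $q$ transitions by deleting closed subwalks. The resulting walk $\pi$ has at most $L$ transitions. They are all small, and are offered by bags after $I_a$ and before $z$. Now apply Claim~\ref{cl:mark} to the last of the intervals $J_1,\dots,J_c$ contained in $I_a$.
\end{proofclaim}

An embedding of $\pi^N$ in $I_a$ gives $(K+1)q$ disjoint subintervals in which $\pi^2$ embeds. By Claim~\ref{cl:active}, one of them, say $J$, has no active bag. The diagram has a constant state $p\in Q_a$ on $J$. Since $\pi$ visits $p$, some cyclic shift of $\pi$ starts and ends at $p$. This shift is a subsequence of $\pi^2$, and hence embeds in $J$.

Finally, take the original diagram and erase the objects of $\mathcal Z$. This subtracts $\lambda$ from the content of its walk, and changes neither the end states nor the transitions in $I_a$. Insert the cyclic shift of $\pi$ into $J$, with idle transitions in the other bags of $J$. The content is restored, so (R) gives a diagram representing $F$. All the events counted by $\lambda$ have moved to earlier bags. Thus $\Phi_1$ has decreased, a contradiction.
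\end{proof}

\section{Lower bound for graphs with a cycle}\label{sec:lower}

An instance of \textsc{Disjoint Factors} is a word $W=W_1\cdots W_n$ over the alphabet $[k]$. It is positive if there are pairwise disjoint intervals $[i_a,j_a]$, for $a\in[k]$, with $i_a<j_a$ and $W_{i_a}=W_{j_a}=a$. This problem is NP-complete and has no kernel polynomial in $k$, unless $\collapse$~\cite{BTY11}. Our packing problems are in NP, so a polynomial-time reduction that preserves $k$ transfers this lower bound to them.

A \emph{block} is a maximal connected subgraph without a cutvertex. Fix integers $e\geq3$ and $r\geq1$. Call a block \emph{big} if it has at least $e$ edges. Call a graph \emph{light} if no block has more than $e$ edges and every component has fewer than $r$ big blocks, and \emph{heavy} otherwise. Deleting or contracting an edge replaces one block by blocks with fewer edges. Hence minors of light graphs are light.

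\begin{lemma}\label{lem:reduction}
Let $H_0$ be a connected graph with exactly $r$ big blocks, each having exactly $e$ edges. Given a word $W$ over $[k]$, one can construct in polynomial time a graph $G_W$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $W$ is positive, then $G_W$ contains $k$ disjoint subdivisions of $H_0$, and
\item if $G_W$ contains $k$ disjoint connected heavy subgraphs, then $W$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $H_0$ at a vertex, and choose a big block $B$ with no big block below it in the block tree. Let $v$ be the vertex of $B$ nearest to the root, and let $vv'$ be an edge of $B$. Let $H^-$ be induced by $v$ and the component of $H_0-v$ containing $B-v$. Put $H^+=H_0-(V(H^-)\setminus\{v\})$. Then $H^+$ has $r-1$ big blocks, while $H^--vv'$ is connected and has none.

For each letter $a$, take a copy $H_a^+$ of $H^+$, and let $x_a$ be its copy of $v$. For each $i\in[n]$, take a copy $C_i$ of $H^--vv'$, identify its copy of $v$ with $x_{W_i}$, and let $y_i$ be its copy of $v'$. Adding the path $P=y_1\cdots y_n$ gives $G_W$.

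Suppose that $i<j$ and $W_i=W_j=a$. Follow $P$ from $y_i$ to $y_j$, and continue to $x_a$ inside $C_j$. Together with $H_a^+\cup C_i$, this path forms a subdivision of $H_0$. Disjoint intervals for distinct letters give disjoint subdivisions, proving (a).

For (b), let $X=\{x_1,\dots,x_k\}$. The edges of $P$ are bridges of $G_W-X$, and this graph is light. Each of the $k$ heavy subgraphs therefore contains exactly one vertex of $X$. Let $M_a$ be the one containing $x_a$. It meets no copy of $H^+$ other than $H_a^+$.

If no cycle of $M_a$ used an edge of $P$, then every block of $M_a$ would be an edge of $P$, lie in some $C_i$, or lie in $H_a^+$. This would make $M_a$ light. So some cycle of $M_a$ uses an edge of $P$. This cycle passes through $x_a$, and its two edges at $x_a$ lie in distinct graphs $C_i$ and $C_j$. Hence $W_i=W_j=a$, and the cycle contains the subpath of $P$ between $y_i$ and $y_j$. These subpaths are disjoint for distinct letters, so $W$ is positive.
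\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
Let $e\geq3$ be the maximum number of edges in a block of $H$. Let $r$ be the maximum number of big blocks in a component of $H$, attained by $H_0$. Let $s$ be the number of heavy components of $H$. Given $W$, let $G$ be the disjoint union of $G_W$ and $k$ copies of $H-V(H_0)$. If $W$ is positive, then $G$ has $k$ disjoint models of $H$.

Conversely, $k$ disjoint models of $H$ give $ks$ disjoint connected heavy subgraphs of $G$. A light component contains none of them. A heavy component outside $G_W$ contains at most one, since a heavy subgraph must include all $r$ of its big blocks. There are $k(s-1)$ such components, so at least $k$ of the subgraphs lie in $G_W$. By Lemma~\ref{lem:reduction}, $W$ is positive.
\end{proof}

\section{Generalization to families of graphs}\label{sec:families}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
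For (a), let $t$ bound the number of vertices of the members of $\mathcal F$. An instance is positive exactly when some disjoint union of $k$ members of $\mathcal F$ is a minor of $G$. Every such union is a $(kt,t)$-forest, so Theorem~\ref{thm:forests} applies.

For (b), associate with each member of $\mathcal F$ the pair $(e,r)$, where $e$ is the maximum number of edges in a block and $r$ is the number of blocks attaining it. Choose $H_0\in\mathcal F$ with the lexicographically smallest pair. With these values of $e$ and $r$, every member of $\mathcal F$ is connected and heavy. Lemma~\ref{lem:reduction} gives the reduction.

The kernel in (c) is Theorem~\ref{thm:forests} with $h=k|V(H)|$. If $\mathcal H$ contains a graph with a cycle, then Theorem~\ref{thm:main} gives the lower bound. In the remaining case $\mathcal H$ contains arbitrarily large trees, and hence all paths or all stars. For $k=1$, we obtain the problem of finding a path on $\ell$ vertices, or a subtree with at least $\ell$ leaves. Both are NP-complete~\cite{GJ79}. For both, a disjoint union of instances with the same $\ell$ is positive exactly when one of them is. By~\cite{BDFH09,FS11}, this rules out a kernel polynomial in $\ell$, unless $\collapse$.
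\end{proof}

\section{Open problems}\label{sec:open}

The degree of the kernel must grow with the forest, for the same reason as in subgraph packing (see~\cite{KK26}). Let $d\geq3$, and let $T_d$ be the star with $d$ edges, each subdivided once. Given a $d$-uniform hypergraph on $dk$ elements, take its incidence graph and attach a pendant edge to each element.

The elements form a vertex cover, so each leg of a model of $T_d$ contains an element. Among $k$ disjoint models, each has exactly one element in each leg and none in its central branch set. That branch set is then the hyperedge formed by these $d$ elements. Thus $k$ disjoint models exist exactly when the hypergraph has a perfect matching. Dell and Marx~\cite{DM12} showed that this matching problem cannot be compressed to $O(k^{d-\varepsilon})$ bits for any $\varepsilon>0$, unless $\collapse$. The degree given by our proof is far larger than this linear lower bound.

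\begin{problem}
Does $H$-\MP\ have a kernel of size $O_H(k^{O(|V(H)|)})$ for every forest $H$?
\end{problem}

Theorem~\ref{thm:families} does not cover sets that contain both forests and graphs with cycles. One forest in $\mathcal F$ suffices for a linear Erd\H{o}s--P\'osa bound~\cite{FJW13}, but it does not suffice for a polynomial kernel. To see this, take $H_0=K_3$ in Lemma~\ref{lem:reduction}, so that $G_W-X$ is a caterpillar. A model of a tree $T$ of pathwidth at least $3$ then needs two vertices of $X$, while a cycle needs one. The reduction therefore also works for $\{K_3,T\}$.

\begin{problem}
For which finite sets $\mathcal F$ does $\mathcal F$-\MP\ have a polynomial kernel?
\end{problem}

\end{document}
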